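\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\LS}{\Lambda_\gamma(\mathbb S^n)}
\DeclareMathOperator{\tr}{Tr}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}
\title{The fractional Yamabe problem in the umbilic case:\\ a short proof by Hardy's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the two theorems of Gonz\'alez and Wang on the fractional Yamabe problem with umbilic boundary. The test function is the standard bubble divided by the square root of the volume density. With this choice the sign of the leading term of the energy is evident in one theorem, and follows from Hardy's inequality in the other. No integral of the bubble has to be evaluated.
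\end{abstract}

\section{Introduction and statement of results}

Let $X^{n+1}$, $n\ge4$, be the interior of a compact manifold with boundary $M^n$. A metric $g^+$ on $X$ is asymptotically hyperbolic if, for a defining function $\rho$ of $M$, the metric $\bar g=\rho^2g^+$ is smooth up to the boundary and $|d\rho|_{\bar g}=1$ there. The conformal class of $\hat h=\bar g|_{TM}$ is its conformal infinity. Each representative $\hat h$ determines near $M$ a geodesic defining function, for which
\begin{equation}\label{normal}
\bar g=d\rho^2+h_\rho,\qquad h_\rho=\hat h+h^{(1)}\rho+h^{(2)}\rho^2+h^{(3)}\rho^3+h^{(4)}\rho^4+O(\rho^5).
\end{equation}
We always use this $\rho$. The boundary is umbilic if $h^{(1)}$ is proportional to $\hat h$ at every point.

Fix $\gamma\in(0,1)$ and put
$$a=1-2\gamma,\qquad m=\frac{n-2\gamma}2,\qquad 2^*=\frac{2n}{n-2\gamma},\qquad \kappa=\frac{2^{2\gamma-1}\Gamma(\gamma)}{\Gamma(1-\gamma)}.$$
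As in \cite{GW}, the inequality $\lambda_1(-\Delta_{g^+})>\frac{n^2}4-\gamma^2$ is a standing assumption. For $f\in\mathcal C^\infty(M)$, the equation $-\Delta_{g^+}v=(\frac{n^2}4-\gamma^2)v$ then has a unique solution $v=v_1\rho^m+v_2\rho^{n-m}$ with $v_1,v_2$ smooth up to $M$ and $v_1|_M=f$ (see \cite{MM,GZ}). The conformal fractional Laplacian and the $\gamma$-Yamabe constant are
$$P_\gamma^{\hat h}f=2^{2\gamma}\frac{\Gamma(\gamma)}{\Gamma(-\gamma)}\,v_2|_M,\qquad
\Lambda_\gamma(M,[\hat h])=\inf_{f>0}\frac{\int_Mf\,P_\gamma^{\hat h}f\,dv_{\hat h}}{\|f\|^2_{L^{2^*}(M)}}.$$
The fractional Yamabe problem asks for a minimizer. The extension theorem of Chang and Gonz\'alez allows one to estimate this constant by a local energy.

\begin{Lemma}[\cite{CG,GQ,Case}; see {\cite[Section 2.1]{Kim}} for this form]\label{extension}
Suppose that $\tr_{\hat h}h^{(1)}=0$. Then every $V\in W^{1,2}(X,\rho^a)$ satisfies
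$$\Lambda_\gamma(M,[\hat h])\,\|V\|^2_{L^{2^*}(M)}\le\kappa\,\E(V),\qquad
\E(V):=\int_X\big(\rho^a|\nabla V|^2_{\bar g}+E(\rho)V^2\big)\,dv_{\bar g},$$
where $E(\rho)=\rho^{m-n-1}(-\Delta_{g^+}-\frac{n^2}4+\gamma^2)\rho^m$. Near $M$,
\begin{equation}\label{E}
E(\rho)=-m\,\rho^{a-1}\partial_\rho\log\sqrt{\det h_\rho}.
\end{equation}
\end{Lemma}

In the model case we write $z=(x,y)\in\R^{n+1}_+$ and $r=|x|$, and we denote by $\LS>0$ the constant of the round sphere as the boundary of hyperbolic space. The sharp trace inequality \cite{Lieb,CS,GQ} states that
\begin{equation}\label{trace}
\LS\,\|U(\cdot,0)\|^2_{L^{2^*}(\R^n)}\le\kappa\int_{\R^{n+1}_+}y^a|\nabla U|^2\,dz,\qquad U\in W^{1,2}(\R^{n+1}_+,y^a).
\end{equation}
Equality holds for the bubbles $U_\mu(\cdot,y)=\mathcal K(\cdot,y)*w_\mu$, $\mu>0$, whose trace is $w_\mu$. Here
$$w_\mu(x)=(\mu^2+r^2)^{-m},\qquad \mathcal K(x,y)=\frac{c_{n,\gamma}\,y^{2\gamma}}{|z|^{n+2\gamma}},\qquad\int_{\R^n}\mathcal K(x,y)\,dx=1.$$
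The usual normalizing factor $\mu^m$ is deliberately left out of $w_\mu$.

Gonz\'alez and Qing \cite{GQ} showed that a minimizer exists as soon as
\begin{equation}\label{strict}
\Lambda_\gamma(M,[\hat h])<\LS,
\end{equation}
and they verified this for a class of non-umbilic boundaries. Building on the work of Marques \cite{Marques} on Escobar's boundary Yamabe problem \cite{Escobar}, Gonz\'alez and Wang \cite{GW} obtained two theorems for umbilic boundaries. They expand the metric to fourth order in Fermi coordinates and evaluate seven integrals of the bubble by means of the Fourier transform and Bessel functions. This reduces \eqref{strict} to the positivity of a polynomial of degree five in $n$ and $a$. Kim, Musso and Wei \cite{KMW} lowered the dimensions and weakened the hypotheses to decay conditions on $R[g^+]+n(n+1)$; they add a correction term to the bubble and also compute its integrals. Kim \cite{Kim} treated the endpoint dimensions.

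There is also a global approach, due to Wang and Zhou \cite{WZ}. Their volume comparison theorem, which involves an analysis of the cut locus of $g^+$, implies \eqref{strict} for Einstein manifolds other than hyperbolic space, provided the conformal infinity has nonnegative Yamabe type.

Our aim is to prove both theorems of \cite{GW} by one elementary argument. Set
$$F=\rho\,(Ric[g^+]+ng^+).$$

\begin{Theorem}\label{theorem1}
Let $n\ge3+2\gamma$, and let $(X^{n+1},g^+)$ be asymptotically hyperbolic with umbilic boundary. Assume that, for some representative $\hat h$,
\begin{equation}\label{hypF}
\hat h^{ij}F_{ij}|_{\rho=0}=0,\qquad\partial_\rho F|_{\rho=0}=0,
\end{equation}
and that $Ric_{\rho\rho,\rho}[\bar g](p)<0$ at some $p\in M$. Then \eqref{strict} holds.
\end{Theorem}

\begin{Theorem}\label{theorem2}
Let $n\ge4+2\gamma$, and let $(X^{n+1},g^+)$ be conformally compact Einstein, that is, asymptotically hyperbolic with $F\equiv0$. If the Weyl tensor $W[\hat h]$ is nonzero at some $p\in M$, then \eqref{strict} holds.
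\end{Theorem}

\begin{Remark}
These statements contain those of \cite{GW}, where the first is given for $n\ge5$ with an additional condition on $\partial_\rho^3F$, and the second for $n>5+2\gamma$. The wider ranges are known from \cite{KMW,Kim}, whose weaker curvature hypotheses we do not pursue. What is new here is the proof.
\end{Remark}

The idea is to divide the truncated bubble by $(\det h_\rho)^{1/4}$. Conjugation by this factor is familiar from Juhl's formulas for the GJMS operators \cite{Juhl,FG}. Here it makes the volume element and the coefficient of the normal derivative exactly Euclidean. What remains of the curvature involves only tangential derivatives, so it can be estimated on each slice $\rho=\mathrm{const}$, for an arbitrary radial function. At leading order there is a single term of the wrong sign, and Hardy's inequality absorbs it. After that we only need to know that the bubble is extremal and has size $(\mu+|z|)^{-2m}$: as $\mu\to0$, the gain diverges while the cost of truncation stays bounded.

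Besides textbook Riemannian geometry, we quote only Lemma \ref{extension}, the sharp inequality \eqref{trace}, and the conformal normal coordinates of \cite{LP}. All three are also taken as known in \cite{GW}.

\section{The energy in conformal normal coordinates}

Let $A$ be the Schouten tensor of $\hat h$ and $J$ its trace. Thus $Ric[\hat h]=(n-2)A+J\hat h$ and $R[\hat h]=2(n-1)J$, and the contracted Bianchi identity reads $\nabla^jA_{ij}=\nabla_iJ$. Latin indices are tangential, traces are taken with $\hat h$, and a prime denotes $\partial_\rho$. Write
$$\ell=\tfrac12\log\frac{\det h_\rho}{\det\hat h}=\ell_1\rho+\ell_2\rho^2+\ell_3\rho^3+\ell_4\rho^4+O(\rho^5).$$
Then $2\ell_1=\tr h^{(1)}$ and, when $h^{(1)}=0$,
\begin{equation}\label{traces}
2\ell_2=\tr h^{(2)},\qquad2\ell_3=\tr h^{(3)},\qquad2\ell_4=\tr h^{(4)}-\tfrac12|h^{(2)}|^2.
\end{equation}
The facts in the first lemma are known (compare \cite{Graham,GW}); we include a proof.

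\begin{Lemma}\label{jets}
Under the hypotheses of either theorem, $h^{(1)}=0$ and $h^{(2)}=-A$ for every representative of the conformal infinity. Moreover, again for every representative,
\begin{itemize}
\item[(i)] in Theorem \ref{theorem1}, $\ell_3(p)>0$;
\item[(ii)] in Theorem \ref{theorem2}, $h^{(3)}=0$ and $\ell_4=-\frac18|A|^2$.
\end{itemize}
\end{Lemma}

\begin{proof}
For the metric \eqref{normal}, the Hessian of $\rho$ is $\frac12h'$ and its Laplacian is $\ell'$. The conformal transformation law for the Ricci tensor, and the Gauss and Riccati equations, give
\begin{align}
F&=\rho\,Ric[\bar g]+\tfrac{n-1}2h'+\ell'\bar g,\label{F}\\
Ric_{ij}[\bar g]&=Ric_{ij}[h_\rho]-\tfrac12h''_{ij}+\tfrac12h^{kl}h'_{ik}h'_{jl}-\tfrac12\ell'h'_{ij},\qquad
Ric_{\rho\rho}[\bar g]=-\ell''-\tfrac14|h'|^2.\notag
\end{align}
In particular, whenever $h^{(1)}=0$,
\begin{equation}\label{Fnn}
Ric_{\rho\rho,\rho}[\bar g]\big|_M=-6\ell_3,\qquad F_{\rho\rho}=-3\ell_3\rho^2-\big(8\ell_4+|h^{(2)}|^2\big)\rho^3+O(\rho^4).
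\end{equation}

Consider first the representative given in Theorem \ref{theorem1}. On $M$ we have $0=\hat h^{ij}F_{ij}=(2n-1)\ell_1$, so umbilicity forces $h^{(1)}=0$. Hence $F=O(\rho^2)$ by \eqref{F} and \eqref{hypF}. The tensor $T=\rho^{-1}(Ric[g^+]+ng^+)$ is therefore smooth up to $M$, and \eqref{Fnn} shows that $T(\nu,\nu)<0$ for the normal $\nu$ at $p$. These two properties hold for all representatives at once, since a change of $\rho$ multiplies $T$ by a smooth positive function and preserves the normal direction.

Now take any representative. In both theorems $F=O(\rho^2)$. The coefficient of $\rho^0$ in $F_{ij}$ gives $(n-1)h^{(1)}+(\tr h^{(1)})\hat h=0$, so $h^{(1)}=0$. The coefficient of $\rho$ then gives
$$Ric[\hat h]+(n-2)h^{(2)}+(\tr h^{(2)})\hat h=0,$$
so $h^{(2)}=-A$. Statement (i) follows from $T(\nu,\nu)<0$ and \eqref{Fnn}. If $F\equiv0$, then \eqref{Fnn} yields $\ell_3=0$ and $8\ell_4=-|A|^2$. Finally, the coefficient of $\rho^2$ in $F_{ij}$ is $\frac32(n-3)h^{(3)}+3\ell_3\hat h$, so $h^{(3)}=0$.
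\end{proof}

We next fix the representative. By \cite[Theorem 5.1]{LP}, for any $N\ge5$ one can choose $\hat h$ so that, in its normal coordinates $x$ at $p$,
$$\det\hat h=1+O(r^N),\qquad R[\hat h]=O(r^2),\qquad\Delta R[\hat h](p)=-\tfrac16|W[\hat h](p)|^2,$$
where $\Delta=\nabla^i\nabla_i$. The first property also forces $Ric[\hat h](p)=0$. We take $N=2n$, and record that
\begin{equation}\label{cnc}
A(p)=0,\qquad J=O(r^2),\qquad\Delta J(p)=-2n\beta,\qquad\text{where }\beta:=\frac{|W[\hat h](p)|^2}{24n(n-1)}.
\end{equation}
With $y=\rho$, we use $z=(x,y)$ as coordinates on a half-ball around $p$, and define
$$\psi=\tfrac14\log\det(h_y)_{ij},\qquad\text{so that}\quad dv_{\bar g}=e^{2\psi}dz.$$
By Lemma \ref{jets}, this smooth function has the expansion
\begin{equation}\label{psi}
\psi=\psi_0(x)-\tfrac14Jy^2+\tfrac12\ell_3y^3+\tfrac12\ell_4y^4+O(y^5),\qquad\psi_0=O(r^{2n}).
\end{equation}
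Call $u\in W^{1,2}(\R^{n+1}_+,y^a)$ \emph{admissible} if it is bounded, smooth for $y>0$, radial in $x$, and supported in the coordinate half-ball (it need not vanish on $y=0$). Integrals in $dz$ are over $\R^{n+1}_+$.

\begin{Proposition}\label{energy}
There are functions $b,q$ of $(r,y)$ such that, for every admissible $u$,
\begin{equation}\label{identity}
\E(e^{-\psi}u)=\int y^a\big(|\nabla u|^2+b\,y^2u_r^2+q\,u^2\big)\,dz,
\end{equation}
where $|\nabla u|$ is the Euclidean norm. In the setting of Theorem \ref{theorem1},
\begin{equation}\label{bq1}
b=-\tfrac2n\,\ell_3(p)\,y+O(|z|^2),\qquad q=-\tfrac32(n-3)\,\ell_3(p)\,y+O(|z|^2).
\end{equation}
In the setting of Theorem \ref{theorem2},
\begin{equation}\label{bq2}
b=-\tfrac{3}{n+2}\,\beta r^2+O(|z|^3),\qquad q=-\tfrac{n-2}2\,\beta r^2+\tfrac n2\,\beta y^2+O(|z|^3).
\end{equation}
\end{Proposition}

\begin{proof}
By \eqref{E} we have $E=-2my^{a-1}\psi_y$, and hence
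$$\E(e^{-\psi}u)=\int y^a\Big(|du|_{\bar g}^2-\bar g\big(d\psi,d(u^2)\big)+|d\psi|_{\bar g}^2\,u^2-\frac{2m}y\psi_y\,u^2\Big)dz.$$
Integrate the second term by parts. There is no boundary term, because $y^a\psi_y=O(y^{1+a})$ and $a>-1$. Since $a-2m=1-n$, we get
$$\E(e^{-\psi}u)=\int y^a\big(|du|^2_{\bar g}+Qu^2\big)dz,\qquad
Q=\psi_{yy}-\frac{n-1}y\psi_y+\partial_i(h_y^{ij}\partial_j\psi)+|d\psi|_{\bar g}^2.$$
Put $\theta=x/r$. As $u$ is radial in $x$,
$$|du|^2_{\bar g}=|\nabla u|^2+By^2u_r^2,\qquad B=y^{-2}\big(h_y^{ij}\theta_i\theta_j-1\big).$$
Thus \eqref{identity} holds with $b=\langle B\rangle$ and $q=\langle Q\rangle$, where $\langle\cdot\rangle$ is the mean over $\theta\in\mathbb S^{n-1}$.

The Gauss lemma gives $\hat h^{ij}\theta_j=\theta_i$, and $h_y-\hat h=O(y^2|z|)$ because $A(p)=0$. Inverting $h_y$ to first order in this difference, we find
\begin{equation}\label{B}
B=\big(A_{ij}(x)-y\,h^{(3)}_{ij}(x)-y^2h^{(4)}_{ij}(p)\big)\theta_i\theta_j+O(|z|^3).
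\end{equation}
Next we insert \eqref{psi} in $Q$. The operator $\partial_y^2-\frac{n-1}y\partial_y$ sends $y^j$ to $j(j-n)y^{j-2}$. The third term of $Q$ is $-\frac14\Delta J(p)y^2+O(|z|^3)$, and the last is $O(|z|^4)$. Therefore
\begin{equation}\label{Q}
Q=\tfrac{n-2}2J(x)-\tfrac32(n-3)\ell_3(x)\,y+\big(\tfrac n2\beta-2(n-4)\ell_4(p)\big)y^2+O(|z|^3).
\end{equation}

It remains to take means. Odd monomials in $\theta$ have mean zero, while
$$\langle\theta_i\theta_j\rangle=\frac{\delta_{ij}}n,\qquad
\langle\theta_i\theta_j\theta_k\theta_l\rangle=\frac{\delta_{ij}\delta_{kl}+\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk}}{n(n+2)}.$$
Since $A$ and the Christoffel symbols vanish at $p$, the second partial derivatives of $A$ at $p$ equal the covariant ones. So $\partial_k\partial_kA_{ii}=\partial_i\partial_jA_{ij}=\Delta J$ at $p$, by the Bianchi identity. Taylor's formula and \eqref{cnc} now give
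$$\langle J\rangle=-\beta r^2+O(r^3),\qquad
\langle A_{ij}\theta_i\theta_j\rangle=\frac{3\Delta J(p)}{2n(n+2)}r^2+O(r^3)=-\frac{3\beta}{n+2}r^2+O(r^3).$$
With $\tr h^{(3)}=2\ell_3$, the means of \eqref{B} and \eqref{Q} give \eqref{bq1}. In the Einstein case, Lemma \ref{jets}(ii) and \eqref{traces} show that $h^{(3)}$ and $\ell_3$ vanish identically and that $\tr h^{(4)}(p)=2\ell_4(p)=0$. This gives \eqref{bq2}.
\end{proof}

\section{Two lemmas in $\R^{n+1}_+$}

We need only rough bounds on the bubble; finer ones can be found in \cite{KMW,MN}.

\begin{Lemma}\label{bubble}
There is $C=C(n,\gamma)$ such that
$$C^{-1}(\mu+|z|)^{-2m}\le U_\mu(z)\le C(\mu+|z|)^{-2m},\qquad y\,|\partial_rU_\mu|\le CU_\mu.$$
\end{Lemma}

\begin{proof}
The last bound holds because $y|\nabla_x\mathcal K|\le C\mathcal K$ and $w_\mu>0$. For the others we may assume that $\mu+|z|=1$, since $U_{\lambda\mu}(\lambda z)=\lambda^{-2m}U_\mu(z)$.

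In the formula $U_\mu(z)=\int\mathcal K(\xi,1)\,w_\mu(x-y\xi)\,d\xi$ we have $w_\mu(x-y\xi)\ge4^{-m}$ for $|\xi|\le1$, which gives the lower bound. If $\mu\ge\frac12$, then $U_\mu\le\sup w_\mu\le4^m$. Otherwise $|z|\ge\frac12$, so $\mathcal K(x-\xi,y)\le C$ for $|\xi|\le\frac14$. As $w_\mu(\xi)\le|\xi|^{-2m}$, it follows that
$$U_\mu(z)\le C\int_{|\xi|\le1/4}|\xi|^{-2m}\,d\xi+16^m,$$
which is finite because $2m<n$.
\end{proof}

Given $\epsilon>0$, let $\eta$ be a smooth function of $|z|$ with $0\le\eta\le1$, equal to $1$ for $|z|\le\epsilon$ and to $0$ for $|z|\ge2\epsilon$. For small $\epsilon$, the function
$$u_\mu:=\eta\,U_\mu$$
is admissible. From now on, $O(1)$ denotes a quantity that stays bounded as $\mu\to0$ with $\epsilon$ fixed. The constants $c,C>0$ depend on neither $\mu$ nor $\epsilon$.

\begin{Lemma}\label{gain}
Let $\phi\ge0$, $\phi\not\equiv0$, be continuous and homogeneous of degree $k>0$ on the closed half-space, and let $C_0>0$. Define
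$$\mathcal D_\phi(u)=\int y^a\Big(|\nabla u|^2-\phi\,u^2+C_0|z|^{k+1}\big(u^2+y^2u_r^2\big)\Big)dz.$$
If $n\ge k+2+2\gamma$, then for every sufficiently small $\epsilon$,
$$\kappa\,\mathcal D_\phi(u_\mu)-\LS\,\|w_\mu\|^2_{L^{2^*}(\R^n)}\longrightarrow-\infty\qquad\text{as }\mu\to0.$$
\end{Lemma}

\begin{proof}
By Lemma \ref{bubble}, $\int y^a|\nabla\eta|^2U_\mu^2\,dz=O(1)$. Since $U_\mu$ is extremal for \eqref{trace}, the first variation in the direction $\eta^2U_\mu$ gives
$$\kappa\int y^a\,\nabla U_\mu\cdot\nabla(\eta^2U_\mu)\,dz=\LS\,\|w_\mu\|_{L^{2^*}}^{2-2^*}\int_{\R^n}\eta^2w_\mu^{2^*}dx\le\LS\,\|w_\mu\|^2_{L^{2^*}}.$$
But $|\nabla u_\mu|^2=\nabla U_\mu\cdot\nabla(\eta^2U_\mu)+|\nabla\eta|^2U_\mu^2$, so
\begin{equation}\label{flat}
\kappa\int y^a|\nabla u_\mu|^2\,dz\le\LS\,\|w_\mu\|^2_{L^{2^*}}+O(1).
\end{equation}

Put $N_\mu=\int y^a|z|^ku_\mu^2\,dz$. By Lemma \ref{bubble}, $u_\mu$ is comparable to $\eta\,(\mu+|z|)^{-2m}$, a function of $|z|$ alone. Polar coordinates therefore give
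$$\int y^a\phi\,u_\mu^2\,dz\ge cN_\mu.$$
The same lemma gives $y^2(\partial_ru_\mu)^2\le Cu_\mu^2+2y^2|\nabla\eta|^2U_\mu^2$, so the term with $C_0$ contributes at most $C\epsilon N_\mu+O(1)$. Together with \eqref{flat},
$$\kappa\,\mathcal D_\phi(u_\mu)-\LS\,\|w_\mu\|^2_{L^{2^*}}\le-\kappa\,(c-C\epsilon)N_\mu+O(1).$$
Fix $\epsilon<c/C$. Restricting the integral to $\mu\le|z|\le\epsilon$, we see that $N_\mu$ is at least a fixed positive multiple of
$$\int_\mu^\epsilon t^{\,a+k+n-4m}\,dt=\int_\mu^\epsilon t^{\,k+1+2\gamma-n}\,dt.$$
The exponent is at most $-1$, so $N_\mu\to\infty$.
\end{proof}

\section{Proof of Theorem \ref{theorem2}}\label{section4}

We use the representative and the coordinates of \eqref{cnc}, where $\beta>0$ by hypothesis. The test function is
$$V_\mu:=e^{-\psi}u_\mu,$$
extended by zero to $X$.

\medskip
\noindent\textbf{Step 1: The energy.}
Let $u$ be admissible. On each slice $y=\mathrm{const}>0$, integration by parts gives $n\int u^2\,dx=-2\int u\,ru_r\,dx$. By Cauchy--Schwarz this implies Hardy's inequality $\int r^2u_r^2\,dx\ge\frac{n^2}4\int u^2\,dx$. Since $n\ge4$,
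$$\frac3{n+2}\int_{\R^n}r^2u_r^2\,dx\ \ge\ \frac{3n^2}{4(n+2)}\int_{\R^n}u^2\,dx\ \ge\ \frac n2\int_{\R^n}u^2\,dx.$$
Multiply by $\beta y^{a+2}$ and integrate in $y$. The result says that, in \eqref{identity} and \eqref{bq2}, the leading term of $b$ absorbs the term $\frac n2\beta y^2$ of $q$. Hence, for some $C_0$ independent of $u$,
\begin{equation}\label{upper}
\E(e^{-\psi}u)\le\mathcal D_\phi(u),
\end{equation}
with $\phi=\frac{n-2}2\beta r^2$ and $k=2$.

\medskip
\noindent\textbf{Step 2: The boundary norm.}
Since $dv_{\hat h}=e^{2\psi_0}dx$,
$$\int_{\R^n}w_\mu^{2^*}dx-\int_MV_\mu^{2^*}dv_{\hat h}=\int_{\R^n}\big(1-\eta^{2^*}e^{(2-2^*)\psi_0}\big)\,w_\mu^{2^*}\,dx.$$
The factor in parentheses is bounded, and it is $O(r^{2n})$ at the origin. As $w_\mu^{2^*}\le r^{-2n}$, the right-hand side is $O(1)$. The function $t\mapsto t^{2/2^*}$ is increasing and subadditive, so
\begin{equation}\label{norm}
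\|w_\mu\|^2_{L^{2^*}(\R^n)}\le\|V_\mu\|^2_{L^{2^*}(M)}+O(1).
\end{equation}

\medskip
\noindent\textbf{Step 3: Conclusion.}
Lemma \ref{gain} applies, because $n\ge k+2+2\gamma$. With \eqref{upper} and \eqref{norm} it shows that, for a small fixed $\epsilon$,
$$\kappa\,\E(V_\mu)-\LS\,\|V_\mu\|^2_{L^{2^*}(M)}\longrightarrow-\infty\qquad\text{as }\mu\to0.$$
In particular this quantity is negative for some $\mu$, and \eqref{strict} follows from Lemma \ref{extension}. \qed

\section{Proof of Theorem \ref{theorem1}}

We keep the same coordinates and the same test function. Now $\ell_3(p)>0$ by Lemma \ref{jets}(i), and $n>3$, so both leading terms in \eqref{bq1} are negative. Discarding that of $b$, we obtain \eqref{upper} with
$$\phi=\tfrac32(n-3)\,\ell_3(p)\,y,\qquad k=1.$$
The condition $n\ge k+2+2\gamma$ is the hypothesis $n\ge3+2\gamma$. Steps 2 and 3 of Section \ref{section4} therefore apply unchanged and give \eqref{strict}. \qed

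\begin{thebibliography}{99}\small

\bibitem{CS} L. Caffarelli and L. Silvestre, An extension problem related to the fractional Laplacian, \emph{Comm. Partial Differential Equations} 32 (2007), 1245--1260.

\bibitem{Case} J. S. Case, Some energy inequalities involving fractional GJMS operators, \emph{Anal. PDE} 10 (2017), 253--280.

\bibitem{CG} S.-Y. A. Chang and M. d. M. Gonz\'alez, Fractional Laplacian in conformal geometry, \emph{Adv. Math.} 226 (2011), 1410--1432.

\bibitem{Escobar} J. F. Escobar, Conformal deformation of a Riemannian metric to a scalar flat metric with constant mean curvature on the boundary, \emph{Ann. of Math.} 136 (1992), 1--50.

\bibitem{FG} C. Fefferman and C. R. Graham, Juhl's formulae for GJMS operators and $Q$-curvatures, \emph{J. Amer. Math. Soc.} 26 (2013), 1191--1207.

\bibitem{GQ} M. d. M. Gonz\'alez and J. Qing, Fractional conformal Laplacians and fractional Yamabe problems, \emph{Anal. PDE} 6 (2013), 1535--1576.

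\bibitem{GW} M. d. M. Gonz\'alez and M. Wang, Further results on the fractional Yamabe problem: the umbilic case, arXiv:1503.02862.

\bibitem{Graham} C. R. Graham, Volume and area renormalizations for conformally compact Einstein metrics, \emph{Rend. Circ. Mat. Palermo (2) Suppl.} 63 (2000), 31--42.

\bibitem{GZ} C. R. Graham and M. Zworski, Scattering matrix in conformal geometry, \emph{Invent. Math.} 152 (2003), 89--118.

\bibitem{Juhl} A. Juhl, Explicit formulas for GJMS-operators and $Q$-curvatures, \emph{Geom. Funct. Anal.} 23 (2013), 1278--1370.

\bibitem{Kim} S. Kim, Conformal metrics with prescribed fractional scalar curvature on conformal infinities with positive fractional Yamabe constants, arXiv:1707.01929.

\bibitem{KMW} S. Kim, M. Musso and J. Wei, Existence theorems of the fractional Yamabe problem, \emph{Anal. PDE} 11 (2018), 75--113.

\bibitem{LP} J. M. Lee and T. H. Parker, The Yamabe problem, \emph{Bull. Amer. Math. Soc.} 17 (1987), 37--91.

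\bibitem{Lieb} E. H. Lieb, Sharp constants in the Hardy--Littlewood--Sobolev and related inequalities, \emph{Ann. of Math.} 118 (1983), 349--374.

\bibitem{Marques} F. C. Marques, Existence results for the Yamabe problem on manifolds with boundary, \emph{Indiana Univ. Math. J.} 54 (2005), 1599--1620.

\bibitem{MN} M. Mayer and C. B. Ndiaye, Fractional Yamabe problem on locally flat conformal infinities of Poincar\'e--Einstein manifolds, arXiv:1701.05919.

\bibitem{MM} R. Mazzeo and R. Melrose, Meromorphic extension of the resolvent on complete spaces with asymptotically constant negative curvature, \emph{J. Funct. Anal.} 75 (1987), 260--310.

\bibitem{WZ} F. Wang and H. Zhou, Lower bounds for the relative volume of Poincar\'e--Einstein manifolds, arXiv:2112.06669.

\end{thebibliography}

\end{document}
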